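\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fW}{\mathfrak W}
\newcommand{\Tm}{T_{\max}}

\begin{document}
\title[Two-species quasilinear chemotaxis for all exponents]{Boundedness and blow-up for all exponents in a two-species quasilinear chemotaxis system with two chemicals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35B33, 35B51, 35K59, 92C17}
\keywords{Two-species chemotaxis; finite-time blow-up; infinite-time blow-up; global boundedness; critical mass}

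\begin{abstract}
We consider the Neumann problem for
\begin{align}\tag{$\star$}
\begin{cases}
\partial_tu_i=\nabla\cdot(D_i(u_i)\nabla u_i)-\nabla\cdot(S_i(u_i)\nabla v_i),\\
0=\Delta v_i-\frac1{|\Omega|}\int_\Omega u_j+u_j,
\end{cases}\qquad \{i,j\}=\{1,2\},
\end{align}
in a smooth bounded domain $\Omega\subset\mathbb R^n$, $n\ge3$, where $D_i(\xi)\simeq\xi^{p_i}$ and $S_i(\xi)\simeq\xi^{q_i}$ for large $\xi$. Two explicit numbers $\Gamma$ and $\Sigma$ determine the behavior of $(\star)$ for every $(p_1,q_1,p_2,q_2)\in\mathbb R^4$, with no borderline case left out:
\begin{itemize}
\item if $\Gamma>1$, or if $\Gamma=1$ and $q_i-p_i>1$ for some $i$, all solutions are bounded;
\item otherwise, if $\Sigma<1$, some solutions in a ball blow up in finite time;
\item otherwise all solutions are global, and some solutions in a ball blow up in infinite time.
\end{itemize}
For $D_2\equiv1$ and $S_2(\xi)=\xi$ this decides both critical lines found by Zeng and Li. On the line $q_1-p_1=2-\frac n2$ we also find the critical mass of the second species for radial solutions. It equals $2\kappa n^{n-2}|\partial B_1|$, where $\kappa=\lim_{\xi\to\infty}\xi^{2-n/2}D_1(\xi)/S_1(\xi)$.
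\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with two populations, each of which is attracted by a signal secreted by the other. The model is due to Tao and Winkler \cite{TW15}, and we take its quasilinear J\"ager--Luckhaus form
\begin{align}\label{sys}
\begin{cases}
\partial_tu_i=\nabla\cdot(D_i(u_i)\nabla u_i)-\nabla\cdot(S_i(u_i)\nabla v_i),&x\in\Omega,\ t>0,\\
0=\Delta v_i-\mu_j+u_j,\quad \mu_j=\frac1{|\Omega|}\int_\Omega u_j,&x\in\Omega,\ t>0,\\
\partial_\nu u_i=\partial_\nu v_i=0,&x\in\partial\Omega,\ t>0,\\
u_i(x,0)=u_{i0}(x),&x\in\Omega.
\end{cases}
\end{align}
Throughout, $i\in\{1,2\}$, $j=3-i$, and $\Omega\subset\mathbb R^n$ is a smooth bounded domain with $n\ge3$. The coefficients behave like $D_i(\xi)\simeq\xi^{p_i}$ and $S_i(\xi)\simeq\xi^{q_i}$ for large $\xi$.

Several subfamilies of the four exponents have been studied, either for \eqref{sys} or for the variant with $0=\Delta v_i-v_i+u_j$.
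\begin{itemize}
\item Zheng \cite{Zheng} obtained boundedness when $q_i-p_i<\frac2n$ for both $i$.
\item For $q_1=q_2=1$, Zhong \cite{Zhong} proved boundedness on one side of a critical curve. Cai, Li and Zeng \cite{CLZ} proved finite-time blow-up on the other side when $p_1,p_2>0$. Carrillo and Lin \cite{CL1,CL2} treated the corresponding degenerate problem in $\mathbb R^n$, including critical masses.
\item For $p_1=p_2=0$, Zeng and Li \cite{ZL0} found a critical curve in the square $(q_1,q_2)\in(0,\frac4n)^2$; see the account in \cite{ZL}.
\end{itemize}
Our starting point is the paper \cite{ZL} of Zeng and Li, in which $D_2\equiv1$ and $S_2(\xi)=\xi$. They showed that
\begin{itemize}
\item finite-time blow-up occurs in balls if $q_1-p_1>2-\frac n2$ and $q_1>1-\frac n2$;
\item all solutions are bounded if $q_1-p_1<2-\frac n2$, and global if $q_1<1-\frac n2$.
\end{itemize}
These results do not cover the two lines themselves, and they do not say whether the global solutions can be unbounded.

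For a single species, the analogous lines are $q-p=\frac2n$ and $q=0$; see Winkler and Djie \cite{WD}, and Lankeit \cite{La} for infinite-time blow-up. For models with indirect signal production we refer to \cite{FS,TW25,LW}.

\medskip
\noindent\textbf{Main results.} We always assume that
\begin{align}\label{reg}
D_i,S_i\in C^3([0,\infty)),\quad D_i>0\text{ on }[0,\infty),\quad S_i>0\text{ on }(0,\infty),\quad S_i(0)=0,
\end{align}
and that $u_{i0}\in W^{1,\infty}(\Omega)$ is positive in $\overline\Omega$. We write $M_i=\int_\Omega u_{i0}=\mu_i|\Omega|$ and $x^+=\max\{x,0\}$. For $p_i,q_i\in\mathbb R$ let
\[
m_i=p_i-q_i+1,\qquad \lambda_i=m_i+\frac2n,\qquad \tau_i=\frac{nm_i}{n-2},\qquad \sigma_i=1-q_i,
\]
and define
\begin{align}\label{GS}
\Gamma=\max_{i=1,2}\lambda_i^+\tau_j^+,\qquad
\Sigma=\max_{i=1,2}\sigma_i^+\max\{\lambda_j^+,\tau_j^+,\sigma_j^+\}.
\end{align}

Let $\Omega=B_R(0)$. We say that a pair of masses $(M_1,M_2)$ \emph{admits blow-up} if there are $\mathcal M_1,\mathcal M_2\in C^0([0,R])$ with two properties. First, there exist radial initial data with these masses such that
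\begin{align}\label{conc}
\int_{B_r(0)}u_{i0}\ge\mathcal M_i(r),\qquad r\in(0,R),\ i=1,2.
\end{align}
Second, the solution is unbounded for all such data. If all these solutions have a finite existence time, the pair \emph{admits finite-time blow-up}.

\begin{thm}\label{T1}
Let $\Omega=B_R(0)$. Suppose that, for some $k>0$ and $i=1,2$,
\begin{align}\label{Hb}
\frac{D_i(\xi)}{S_i(\xi)}\le k\xi^{m_i-1}\quad\text{and}\quad S_i(\xi)\ge k^{-1}\xi^{q_i},\qquad\xi\ge1.
\end{align}
\begin{enumerate}
\item[(i)] If $\Gamma<1$ and $\Sigma<1$, every pair of positive masses admits finite-time blow-up.
\item[(ii)] Let $\Gamma<1$, or let $\Gamma=1$ and $m_1,m_2\ge0$. There is $c_0>0$ such that all masses with
\begin{align}\label{large}
\mu_1,\mu_2\ge2,\qquad \mu_1^{m_1}\le c_0\mu_2,\qquad \mu_2^{m_2}\le c_0\mu_1
\end{align}
admit blow-up, and finite-time blow-up if $\Sigma<1$. Such masses exist.
\end{enumerate}
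\end{thm}

The next two theorems hold in arbitrary domains and cover all remaining exponents.

\begin{thm}\label{T2}
Suppose that, for some $k>0$ and $i=1,2$,
\begin{align}\label{Hd}
\frac{D_i(\xi)}{S_i(\xi)}\ge k^{-1}\xi^{m_i-1},\qquad\xi\ge1.
\end{align}
The solution of \eqref{sys} is global and bounded in each of the following cases:
\begin{enumerate}
\item[(i)] $\Gamma>1$;
\item[(ii)] $\Gamma=1$ and $\min\{m_1,m_2\}<0$;
\item[(iii)] for some $i$ we have $\lambda_i^+\tau_j^+=1$ and $M_i<M_*$, where $M_*>0$ depends only on $\Omega,k,m_1,m_2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Suppose that \eqref{Hd} holds and that $S_i(\xi)\le k\xi^{q_i}$ for $\xi\ge1$ and $i=1,2$. If $\Sigma\ge1$, every solution of \eqref{sys} is global.
\end{thm}

Together these theorems give necessary and sufficient conditions.

\begin{cor}
Let $(p_1,q_1,p_2,q_2)\in\mathbb R^4$, and let $D_i(\xi)\xi^{-p_i}$ and $S_i(\xi)\xi^{-q_i}$ lie between positive constants for $\xi\ge1$.
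\begin{enumerate}
\item[(a)] All solutions in all domains are bounded if and only if $\Gamma>1$, or $\Gamma=1$ and $\min\{m_1,m_2\}<0$.
\item[(b)] All solutions in all domains are global if and only if the condition in {\rm(a)} holds or $\Sigma\ge1$.
\end{enumerate}
When either condition fails, every ball contains a counterexample.
\end{cor}

The critical curves of \cite{Zhong,CLZ,ZL0} are sections of the set $\Gamma=1$. This set has two parts. Where $m_1,m_2\ge0$, the masses decide between boundedness and blow-up. Where some $m_i<0$, as for $n=4$, $m_1=-\frac14$, $m_2=2$, no mass is large enough to cause blow-up.

For the system of \cite{ZL} we have $\Gamma=2m_1^+/(n-2)$ and $\Sigma=2\sigma_1^+/n$. Thus Theorem~\ref{T1}(i) contains the blow-up theorem of \cite{ZL}. For this system we can also compute the critical mass. Let $\omega_n=|\partial B_1|$.

\begin{thm}\label{T4}
Let $\Omega=B_R(0)$, $D_2\equiv1$, $S_2(\xi)=\xi$ and $\kappa>0$. Put
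\[
M_c=2\kappa\,\omega_n\,n^{n-2}.
\]
\begin{enumerate}
\item[(i)] If $\liminf_{\xi\to\infty}\xi^{2-\frac n2}D_1(\xi)/S_1(\xi)\ge\kappa$ and $M_2<M_c$, every radial solution is global and bounded.
\item[(ii)] Suppose that $\limsup_{\xi\to\infty}\xi^{2-\frac n2}D_1(\xi)/S_1(\xi)\le\kappa$ and $S_1(\xi)\ge k^{-1}\xi^{q_1}$ for $\xi\ge1$. Then every pair with $M_1>0$ and $M_2>M_c$ admits blow-up, and finite-time blow-up if $q_1>1-\frac n2$.
\end{enumerate}
\end{thm}

If $q_1-p_1>2-\frac n2$, part (ii) applies with every $\kappa>0$. The resulting picture is given in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
&$q_1>1-\frac n2$&$q_1\le1-\frac n2$\\ \hline
$q_1-p_1<2-\frac n2$&GB&GB\\
$q_1-p_1=2-\frac n2$, $M_2<M_c$&GB (radial)&GE, GB (radial)\\
$q_1-p_1=2-\frac n2$, $M_2>M_c$&FTBU&GE, ITBU\\
$q_1-p_1>2-\frac n2$, any masses&FTBU&GE, ITBU
\end{tabular}
\medskip
\caption{The case $D_2\equiv1$, $S_2(\xi)=\xi$. GB, GE: all solutions are bounded, respectively global. FTBU, ITBU: finite-time, respectively infinite-time, blow-up occurs in balls. In the middle rows, $\xi^{2-n/2}D_1/S_1\to\kappa$.}\label{tab}
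\end{table}

\begin{rem}
Cumulated densities go back to \cite{JL}. The comparison argument, and the use of subsolutions with a concentration parameter $y(t)$ and a factor $e^{-\theta t}$, come from Tao and Winkler \cite{TW25} and their adaptation in \cite{ZL,CLZ}. Our subsolutions differ in that they carry the exact masses, which lets them reach the critical set and persist for infinite time. Lemma~\ref{bar} is a concentration comparison in the spirit of D\'iaz, Nagai and Rakotoson \cite{DN,DNR}. Theorem~\ref{T4}(i) combines a Lyapunov functional with an exponential inequality, as in \cite{NSY,FS}.
\end{rem}

\begin{rem}
As in \cite{ZL}, blow-up is proved only in balls. The exact critical mass is found only in the setting of Theorem~\ref{T4}, and the value $M_2=M_c$ is not treated.
\end{rem}

Section~\ref{S2} recalls local existence. Section~\ref{S3} contains the comparison principle and the subsolutions which prove Theorem~\ref{T1}. Sections~\ref{S4}, \ref{S5} and \ref{S6} deal with boundedness, global existence and the critical mass, respectively.

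\section{Local existence and extensibility}\label{S2}

We use the standard local theory, obtained by the fixed point argument of \cite{TW15,WD}; compare \cite[Proposition 2.1]{ZL} and \cite[Proposition 1.1]{CLZ}.

\begin{prop}\label{loc}
There are $\Tm\in(0,\infty]$ and a unique classical solution of \eqref{sys} with $\int_\Omega v_i=0$ and
\[
u_i\in C^0(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm)),\qquad v_i\in C^{2,0}(\overline\Omega\times(0,\Tm)).
\]
It satisfies $u_i>0$ and $\int_\Omega u_i(\cdot,t)=M_i$. If $\Tm<\infty$, then $u_1+u_2$ is unbounded in $\Omega\times(0,\Tm)$. Radial data in a ball give radial solutions.
\end{prop}

\section{Blow-up. Proof of Theorem \ref{T1}}\label{S3}

\subsection{Comparison principle}
Let $\Omega=B_R(0)$ and let the solution be radial. For $s=(r/R)^n\in[0,1]$ put
\[
U_i(s,t)=\frac1{|\Omega|}\int_{B_r(0)}(u_i-\mu_i)\,dx,\qquad a(s)=\Big(\frac{ds}{dr}\Big)^2=\frac{n^2}{R^2}s^{2-\frac2n}.
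\]
Then $\partial_sU_i=u_i-\mu_i$ and $U_i(0,t)=U_i(1,t)=0$. Integrating \eqref{sys} over $B_r(0)$ gives
\[
\mathcal P_i[U]:=\partial_tU_i-a(s)D_i(\mu_i+\partial_sU_i)\partial_s^2U_i-S_i(\mu_i+\partial_sU_i)U_j=0.
\]
For comparison functions, $\partial_s^2$ denotes the right derivative of $\partial_s$, which is assumed to exist at every $s\in(0,1)$.

\begin{lem}\label{cp}
Let $T\le\Tm$. Suppose that $\underline U_i\in C^1([0,1]\times[0,T))$ vanishes at $s=0$ and $s=1$, and that $\mu_i+\partial_s\underline U_i\ge0$, $\mathcal P_i[\underline U]\le0$ and $\underline U_i(\cdot,0)\le U_i(\cdot,0)$ for $i=1,2$. Then $\underline U_i\le U_i$ in $[0,1]\times[0,T)$.
\end{lem}

\begin{proof}
Fix $T'<T$ and $\varepsilon>0$. Take $L$ larger than both $S_i(\mu_i+\partial_s\underline U_i)$ on $[0,1]\times[0,T']$. Suppose that one of the functions $\underline U_i-U_i-\varepsilon e^{Lt}$ reaches zero at a first time $t\le T'$. This happens at some $s\in(0,1)$, and at that point
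\[
\partial_s\underline U_i=\partial_sU_i,\qquad \partial_s^2\underline U_i\le\partial_s^2U_i,\qquad \underline U_j-U_j\le\varepsilon e^{Lt}.
\]
Hence $L\varepsilon e^{Lt}\le\partial_t(\underline U_i-U_i)\le S_i(\mu_i+\partial_s\underline U_i)\varepsilon e^{Lt}$, a contradiction. Let $\varepsilon\to0$ and $T'\to T$.
\end{proof}

\subsection{Construction of subsolution pairs}
We first choose the orders of the singularities.

\begin{lem}\label{alpha}
Let $\Gamma<1$, or let $\Gamma=1$ and $m_1,m_2\ge0$. There are $\alpha_1,\alpha_2\in(0,1]$ such that, for $i=1,2$,
\begin{align}\label{a1}
\alpha_j\ge m_i\alpha_i+\frac2n,\qquad\text{and}\quad m_i\ge0\ \text{ if }\alpha_i=1.
\end{align}
If $\Gamma<1$, the first inequality can be made strict. If $\Sigma<1$, we can arrange in addition that
\begin{align}\label{a2}
\alpha_j>\sigma_i\alpha_i,\qquad i=1,2.
\end{align}
\end{lem}

\begin{proof}
We may assume $\Sigma<1$, since otherwise we can replace both $\sigma_i$ by $0$. Note that
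\begin{align}\label{lt}
\lambda_i-1=\Big(1-\frac2n\Big)(\tau_i-1).
\end{align}

Let $\Gamma<1$. By \eqref{GS}, $\max\{\lambda_i^+,\sigma_i^+\}\max\{\tau_j^+,\sigma_j^+\}<1$ for both $i$. By \eqref{lt}, the first factor is less than $1$ for some $i$, say $i=1$. Choose $\alpha_2<1$ with
\[
\alpha_2>\max\{\lambda_1^+,\sigma_1^+\},\qquad \alpha_2\max\{\tau_2^+,\sigma_2^+\}<1.
\]
For $\alpha_1=1$, the four inequalities $\alpha_j>m_i\alpha_i+\frac2n$ and $\alpha_j>\sigma_i\alpha_i$ then hold. They persist for $\alpha_1$ slightly below $1$.

Let $\Gamma=1$, say $\lambda_1\tau_2=1$. If $\lambda_1>1$, then \eqref{lt} gives $\tau_1>\lambda_1$ and $\lambda_2>\tau_2$. This would imply $\lambda_2\tau_1>1$, so $\lambda_1\le1$. The pair $(\alpha_1,\alpha_2)=(1,\lambda_1)$ satisfies \eqref{a1} with equalities. Finally, \eqref{a2} follows from $\sigma_1\tau_2<1$ and $\sigma_2\lambda_1<1$.
\end{proof}

For $s\in[0,1]$ and $y\ge1$ we write
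\[
\zeta=\max\{s,1/y\}.
\]
Let $\alpha_1,\alpha_2\in(0,1]$, $s_1\in(0,1)$ and $y_0\ge1/s_1$. We call $Z_1,Z_2\in C^1([0,1]\times[y_0,\infty))$ a \emph{profile} if the following conditions hold.
\begin{itemize}
\item $Z_i(0,y)=Z_i(1,y)=0$.
\item $f_i:=\mu_i+\partial_sZ_i$ is nonincreasing in $s$, constant in $s$ on $[s_1,1]$, right differentiable on $(0,1)$, and Lipschitz as a function of $r=Rs^{1/n}$.
\item There are $C,\eta>0$ such that, for $s\in(0,s_1]$ and $y\ge y_0$,
\begin{gather}
C^{-1}\le f_i\le C\zeta^{-\alpha_i},\qquad Z_i\ge C^{-1}s\zeta^{-\alpha_i},\label{P1}\\
y\,\partial_yZ_i\le Cs\min\{f_i,\ \zeta^{-\alpha_i}(y\zeta)^{-\eta}\}.\label{P2}
\end{gather}
\end{itemize}
For $\rho\in[\frac12,1]$, the pair $\rho Z$ is again a profile, with constants independent of $\rho$. The next lemma reduces blow-up to a stationary inequality.

\begin{lem}\label{crit}
Assume that $S_i(\xi)\ge k^{-1}\xi^{q_i}$ for $\xi\ge1$. Let $Z$ be a profile and $\varepsilon\in(0,1)$. Consider the inequalities
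\begin{align}\label{stat}
-a(s)D_i(f_i)\,\partial_sf_i\le(1-\varepsilon)S_i(f_i)Z_j,\qquad y\ge y_0,\ i=1,2.
\end{align}
\begin{enumerate}
\item[(a)] If \eqref{stat} holds on $(0,s_1)$, then $(M_1,M_2)$ admits blow-up. Under \eqref{a2}, it admits finite-time blow-up.
\item[(b)] Assume \eqref{a2}, and let $s_*\in(0,s_1)$. Suppose that $\rho Z$ satisfies \eqref{stat} on $(0,s_*)$ for all $\rho\in[\frac12,1]$, and that $\partial_sf_i$ is bounded on $[s_*,s_1)\times[y_0,\infty)$. Then $(M_1,M_2)$ admits finite-time blow-up.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\sigma_i'>\sigma_i^+$, taking $\sigma_i'<\alpha_j/\alpha_i$ if \eqref{a2} holds. Put
\[
\vartheta_i=\min\{1,\sigma_i'\},\qquad \delta=\min_{i=1,2}\min\{\eta\vartheta_i,\ \alpha_j-\sigma_i'\alpha_i\}.
\]
Then $\delta>0$ under \eqref{a2}. Since $f_i\ge C^{-1}$, we have $S_i(f_i)\ge cf_i^{1-\sigma_i'}$. We bound the minimum in \eqref{P2} by the geometric mean with weights $1-\vartheta_i$ and $\vartheta_i$. Using \eqref{P1} and $\zeta\le1\le y\zeta$, we find on $(0,s_1]$ that
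\[
\frac{y\,\partial_yZ_i}{S_i(f_i)Z_j}\le Cf_i^{\sigma_i'-\vartheta_i}\zeta^{\alpha_j-\alpha_i\vartheta_i}(y\zeta)^{-\eta\vartheta_i}
\le C\zeta^{\alpha_j-\sigma_i'\alpha_i}(y\zeta)^{-\eta\vartheta_i}\le Cy^{-\delta}.
\]
On $[s_1,1]$ we have $Z_i(s,y)=\frac{1-s}{1-s_1}Z_i(s_1,y)$, and $f_i$ does not depend on $s$. Therefore, for some $c_1>0$,
\begin{align}\label{time}
c_1y^{1+\delta}\partial_yZ_i\le\varepsilon S_i(f_i)Z_j\qquad\text{for all }s\in(0,1),\ y\ge y_0.
\end{align}
The constant $c_1$ can be chosen to work for all $\rho Z$ with $\rho\in[\frac12,1]$.

Let $y'=c_1y^{1+\delta}$ with $y(0)\ge y_0$. Then $y(t)\to\infty$ as $t$ tends to some $T\in(0,\infty]$. If $\delta>0$, then $T=y(0)^{-\delta}/(c_1\delta)$.

In case (a), put $\underline U_i(s,t)=Z_i(s,y(t))$. Inequality \eqref{stat} is trivial on $[s_1,1)$, so \eqref{stat} and \eqref{time} give $\mathcal P_i[\underline U]\le0$.

In case (b), note that on $[s_*,s_1)$ the diffusion term of $\rho Z_i$ is bounded and $\rho Z_i$ is bounded below by a positive constant, uniformly in $\rho$ and $y$. So there is $\theta>0$ such that the modulus of this diffusion term is at most $\theta\rho Z_i$ there. Take $y(0)$ so large that $e^{-\theta T}\ge\frac12$, and put $\underline U_i=e^{-\theta t}Z_i(s,y(t))$. The additional term $-\theta\underline U_i$ in $\partial_t\underline U_i$ absorbs the diffusion on $[s_*,s_1)$. Again $\mathcal P_i[\underline U]\le0$.

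In both cases let $\mathcal M_i(r)=|\Omega|\big(\mu_is+Z_i(s,y(0))\big)$. The data $u_{i0}=f_i(\cdot,y(0))$ have mass $M_i$ and satisfy \eqref{conc}. For any data as in \eqref{conc}, Lemma~\ref{cp} and \eqref{P1} give
\[
u_i(0,t)\ge\mu_i+\partial_s\underline U_i(0,t)\ge cy(t)^{\alpha_i},\qquad t<\min\{T,\Tm\}.
\]
Hence $\Tm\le T$, and the solution is unbounded (by Proposition~\ref{loc} if $\Tm<T$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\alpha_1,\alpha_2$ from Lemma~\ref{alpha}, and let $s_1=\frac12$ and $y_0=4$. For $\alpha\in(0,1]$ and $s\le\frac12$ define
\[
\phi(s,y)=\begin{cases}\zeta^{-\alpha},&\alpha<1,\\ y^{-1}\zeta^{-2},&\alpha=1.\end{cases}
\]
For $s\ge\frac12$ let $\phi(s,y)=\phi(\frac12,y)$. Put $\Phi=\int_0^s\phi$ and $\ell(y)=\Phi(1,y)$. If $\alpha<1$, then $\ell$ is nondecreasing and bounded. If $\alpha=1$, then $\ell\equiv2$. Let $\ell_\alpha=\sup\ell$. For $s\le\frac12$, direct integration gives $\Phi\ge s\zeta^{-\alpha}$ and
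\begin{align}\label{dy}
y\,\partial_y\Phi=\begin{cases}\alpha s\zeta^{-\alpha}(y\zeta)^{\alpha-1},&\alpha<1,\\ s\zeta^{-1}(y\zeta)^{-1},&\alpha=1.\end{cases}
\end{align}
In particular $y\partial_y\Phi\le s\phi$.

Since $\phi\ge2^\alpha\phi(\frac12,y)$ on $[0,\frac14]$, we have $\ell\le(1-c)\,2\Phi(\frac12,y)$ for some $c=c(\alpha)>0$. As $\Phi/s$ is nonincreasing,
\begin{align}\label{low}
\Phi-s\ell\ge c\Phi\ge cs\zeta^{-\alpha},\qquad s\le\tfrac12.
\end{align}

Using these functions with $\alpha=\alpha_i$, define
\[
Z_i=\frac{\mu_i}{2\ell_{\alpha_i}}(\Phi-s\ell).
\]
With constants depending only on $\alpha_i$, we have for $s\le\frac12$
\begin{align}\label{fb}
\frac{\mu_i}2+c\mu_i\phi\le f_i\le C\mu_i\zeta^{-\alpha_i},\qquad Z_i\ge c\mu_is\zeta^{-\alpha_i},\qquad 0\le-\partial_sf_i\le\frac{2f_i}s.
\end{align}
The same bounds hold for $\rho Z$ with $\rho\in[\frac12,1]$. By \eqref{dy}--\eqref{fb}, $Z$ is a profile.

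It remains to check \eqref{stat}, whose left side vanishes for $s<1/y$. Let $1/y\le s<\frac12$. Then
\[
f_i^{m_i}\le C(\mu_is^{-\alpha_i})^{m_i}.
\]
For $m_i\ge0$ this follows from the upper bound in \eqref{fb}. For $m_i<0$ we have $\alpha_i<1$ by \eqref{a1}, and it follows from the lower bound. Hence, by \eqref{Hb} and \eqref{fb},
\begin{align}\label{ratio}
\frac{-a(s)D_i(f_i)\partial_sf_i}{S_i(f_i)Z_j}\le\frac{Cs^{1-\frac2n}f_i^{m_i}}{\mu_js^{1-\alpha_j}}\le C_2\,\frac{\mu_i^{m_i}}{\mu_j}\,s^{\alpha_j-m_i\alpha_i-\frac2n},
\end{align}
and the same holds for $\rho Z$. If $\mu_1,\mu_2\ge2$, then $f_i\ge1$, and $C_2$ does not depend on the masses.

In case (i), the power of $s$ in \eqref{ratio} is positive. The right side is then at most $\frac12$ for $s$ below some $s_*$, and Lemma~\ref{crit}(b) applies.

In case (ii), the power is nonnegative. Under \eqref{large} with $c_0=1/(2C_2)$, Lemma~\ref{crit}(a) applies. Finally, $\mu_i=L^{\alpha_i}$ satisfies \eqref{large} for large $L$, because $\mu_i^{m_i}/\mu_j\le L^{-2/n}$ by \eqref{a1}.
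\end{proof}

\section{Global boundedness. Proof of Theorem \ref{T2}}\label{S4}

In this section $\Omega$ is arbitrary and \eqref{Hd} holds. Put
\[
X_i(t)=\max\Big\{1,\sup_{\Omega\times[0,t]}u_i\Big\},\qquad
u_i^\sharp(s,t)=\sup\Big\{\int_Eu_i(\cdot,t):E\subset\Omega,\ |E|\le s\Big\}.
\]
The function $u_i^\sharp$ is continuous, and $u_i^\sharp\le\min\{X_is,M_i\}$. Constants $C,C_0,C_1$ depend only on $\Omega,k,m_1,m_2$. Constants $C_*$ may also depend on the initial data, but not on time.

\begin{lem}\label{bar}
There is $C_0>0$ with the following property. Let $T<\Tm$ and $0<s_0\le|\Omega|/2$. Let $W$ be a positive function with $u_j^\sharp(s,t)\le W(s)$ on $(0,s_0]\times[0,T]$. Suppose that $\bar u\in C^1((0,s_0])\cap L^1((0,s_0))$ satisfies $\bar u'<0$ and
\[
\bar u(s_0)\ge\max\{1,\|u_{i0}\|_{L^\infty}\},\qquad \int_0^{s_0}\bar u>M_i,\qquad \bar u^{m_i-1}|\bar u'|\ge C_0s^{\frac2n-2}W.
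\]
Then $u_i^\sharp(s,t)\le\bar U(s):=\int_0^s\bar u$ on $[0,s_0]\times[0,T]$.
\end{lem}

\begin{proof}
We drop the index $i$. The claim holds at $t=0$, at $s=0$ and at $s=s_0$. Suppose that it fails. Then, for some $\varepsilon>0$, there is a first time $t_1>0$ at which $u^\sharp-\bar U$ reaches $\varepsilon$. It does so at some $s_1\in(0,s_0)$. Let $l_1=\bar u(s_1)$ and
\[
E(l,t)=\int_\Omega(u-l)^+=\max_{0\le s\le|\Omega|}\big(u^\sharp(s,t)-ls\big),\qquad \psi(l)=\max_{0\le s\le s_0}\big(\bar U(s)-ls\big).
\]
Near $l_1$ the function $\psi$ is $C^2$, with $\psi'(l_1)=-s_1$ and $\psi''(l_1)=1/|\bar u'(s_1)|$.

For $s>s_0$ and $l>0$ we have $u^\sharp-ls<\bar U(s_0)-ls_0$. Hence $E(l,t)\le\psi(l)+\varepsilon$ for $l>0$ and $t\le t_1$, with equality at $(l_1,t_1)$. The convex function $E(\cdot,t_1)$ is therefore differentiable at $l_1$, with derivative $-s_1$. From now on all functions are evaluated at time $t_1$. We obtain
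\begin{align}\label{touch}
|\{u=l_1\}|=0,\qquad|\{u>l_1\}|=s_1,\qquad 0\le\partial_tE(l_1,t_1)=\int_{\{u>l_1\}}u_t.
\end{align}

For small $h>0$ let $\chi_h(0)=0$ and $\chi_h'(\xi)=h^{-2}(h-|\xi-l_1|)^+$. Then $\chi_h(u)\to\mathbf 1_{\{u>l_1\}}$ almost everywhere, and
\[
\int_\Omega\chi_h'(u)=\frac{E(l_1+h,t_1)-2E(l_1,t_1)+E(l_1-h,t_1)}{h^2}\le\psi''(l_1)+o(1).
\]
Apply the Sobolev--Poincar\'e inequality $\|g-|\Omega|^{-1}\int_\Omega g\|_{L^{n/(n-1)}}\le C_\Omega\|\nabla g\|_{L^1}$ to $g=\chi_h(u)$. Since $s_1\le|\Omega|/2$, it gives
\[
\liminf_{h\to0}\int_\Omega\chi_h'(u)|\nabla u|\ge\frac{s_1^{1-1/n}}{2C_\Omega}.
\]
By the Cauchy--Schwarz inequality, with $\gamma=(2C_\Omega)^{-2}$,
\begin{align}\label{diss}
\liminf_{h\to0}\int_\Omega\chi_h'(u)|\nabla u|^2\ge\gamma s_1^{2-\frac2n}|\bar u'(s_1)|.
\end{align}

Let $F_h(\xi)=\int_0^\xi\chi_h'S$. Testing the equation for $u$ by $\chi_h(u)$ yields
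\[
\int_\Omega\chi_h(u)u_t=-\int_\Omega\chi_h'(u)D(u)|\nabla u|^2+\int_\Omega F_h(u)(u_j-\mu_j).
\]
Here $F_h(u)\to S(l_1)\mathbf 1_{\{u>l_1\}}$ boundedly almost everywhere. Letting $h\to0$ and using \eqref{touch}, \eqref{diss} and \eqref{Hd}, we find
\[
0\le-\gamma D(l_1)s_1^{2-\frac2n}|\bar u'(s_1)|+S(l_1)W(s_1)\le S(l_1)W(s_1)\Big(1-\frac{\gamma C_0}k\Big).
\]
This is impossible for $C_0=2k/\gamma$.
\end{proof}

The barrier yields two relations between the suprema of the densities. They explain the numbers $\lambda_i$ and $\tau_i$.

\begin{lem}
Let $t<\Tm$. If $\lambda_i>0$, then
\begin{align}\label{E1}
X_i^{\lambda_i}(t)\le C_*+CM_i^{2/n}X_j(t).
\end{align}
If $m_i>0$, and $u_j^\sharp(s,\cdot)\le\varepsilon+Bs$ for all $s$ with some $\varepsilon>0$ and $B\ge0$, then
\begin{align}\label{E2a}
X_i^{m_i}(t)\le C_*+CB+C\varepsilon^{2/n}X_j^{1-2/n}(t).
\end{align}
In particular, whenever $m_i>0$,
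\begin{align}\label{E2}
X_i^{\tau_i}(t)\le C_*+CM_j^{2/(n-2)}X_j(t).
\end{align}
\end{lem}

\begin{proof}
Let $W$ be a positive continuous bound for $u_j^\sharp$ up to time $t$ such that $I(s)=\int_0^s\xi^{\frac2n-2}W(\xi)\,d\xi$ is finite. Put $C_1=2^{|m_i-1|}C_0$. We claim that $X_i(t)\le2K$ whenever
\begin{align}\label{K}
K\ge\max\{1,\|u_{i0}\|_{L^\infty},2M_i/|\Omega|\}\quad\text{and}\quad K^{m_i}\ge C_1I(M_i/K).
\end{align}
Indeed, let $s_0=M_i/K$ and $\bar u(s)=2K-KI(s)/I(s_0)$. Then $K\le\bar u\le2K$, and Lemma~\ref{bar} applies. It gives $u_i^\sharp\le2Ks$ for small $s$, which proves the claim.

For $W=X_j(t)s$, the second condition in \eqref{K} reads $K^{\lambda_i}\ge\frac n2C_1M_i^{2/n}X_j(t)$. This proves \eqref{E1}. For $W=\min\{X_j(t)s,\varepsilon\}+Bs$ we have
\[
I(|\Omega|/2)\le\Big(\frac n2+\frac n{n-2}\Big)\varepsilon^{2/n}X_j^{1-2/n}(t)+CB,
\]
which proves \eqref{E2a}. Taking $\varepsilon=M_j$ and $B=0$ gives \eqref{E2}.
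\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In each case we can choose $i$ with $\lambda_i,\tau_j>0$ and $\lambda_i\tau_j\ge1$. By \eqref{E2} and Proposition~\ref{loc}, it suffices to bound $X_i$. Combining \eqref{E1} with \eqref{E2} gives
\[
X_i^{\lambda_i}\le C_*+CM_i^{\frac2n+\frac2{(n-2)\tau_j}}X_i^{1/\tau_j}.
\]
This bounds $X_i$ if $\lambda_i\tau_j>1$, and also if $\lambda_i\tau_j=1$ and $M_i$ is small. Thus (i) and (iii) are proved.

In case (ii) we have $\lambda_i\tau_j=1$ and $m_j>0$, so $m_i<0$. Put $\beta=\lambda_i\in(0,\frac2n)$, and note that $\beta m_j=1-\frac2n$. The function $\bar u=As^{-\beta}$ satisfies
\[
\bar u^{m_j-1}|\bar u'|=\beta A^{m_j}s^{\frac2n-2}.
\]
For large $A$, Lemma~\ref{bar} therefore applies to $u_j$ with $W=M_i$ and $s_0=|\Omega|/2$. It gives $u_j^\sharp\le Bs^{1-\beta}$ for some $B$ independent of time.

Next take $W=Bs^{1-\beta}$ and
\[
\bar u_K(s)=\big(K^{m_i}+C_0Bs^{-m_i}\big)^{1/m_i}.
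\]
Then $\bar u_K^{m_i-1}|\bar u_K'|=C_0Bs^{-m_i-1}=C_0s^{\frac2n-2}W$. As $K\to\infty$, $\bar u_K$ increases to $(C_0B)^{1/m_i}/s$, which is not integrable at $0$. Choose $s_0\le|\Omega|/2$ so small that this limit exceeds $\max\{1,\|u_{i0}\|_{L^\infty}\}$ at $s_0$. For large $K$, all hypotheses of Lemma~\ref{bar} then hold, regardless of the size of $M_i$. Since $\bar u_K\le K$, we conclude that $u_i\le K$.
\end{proof}

\section{Global existence. Proof of Theorem \ref{T3}}\label{S5}

We need one more relation between $X_1$ and $X_2$.

\begin{lem}
Under the assumptions of Theorem~\ref{T3}, if $\sigma_i>0$, then
\begin{align}\label{E3}
X_i^{\sigma_i}(t)\le(X_i(0)+1)^{\sigma_i}+2k\sigma_i\int_0^tX_j,\qquad t<\Tm.
\end{align}
\end{lem}

\begin{proof}
Denote the right side by $b(t)^{\sigma_i}$, so that $b'=2kb^{q_i}X_j$. Suppose that $\max_{\overline\Omega}u_i$ reaches $b$ at a first time. At a maximum point we have $\nabla u_i=0$ and $\Delta u_i\le0$. By the Neumann condition, this is also true if the point lies on $\partial\Omega$. Thus $b'\le\partial_tu_i\le S_i(b)u_j\le kb^{q_i}X_j$, a contradiction.
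\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $\Tm<\infty$. Choose $i$ with $\sigma_i>0$ and $\sigma_i\theta\ge1$, where $\theta=\max\{\lambda_j,\tau_j,\sigma_j\}$. We claim that $X_j^\theta\le cX_i$ on $(0,\Tm)$ for some constant $c$. If $\theta=\lambda_j$ or $\theta=\tau_j$, this follows from \eqref{E1} or \eqref{E2}. If $\theta=\sigma_j$, it follows from \eqref{E3}, because $\int_0^tX_i\le\Tm X_i(t)$.

Hence $X_j\le c^{1/\theta}X_i^{\sigma_i}$. Inserting this in \eqref{E3}, we can apply Gr\"onwall's lemma to $X_i^{\sigma_i}$. Both $X_i$ and $X_j$ are then bounded on $(0,\Tm)$, contrary to Proposition~\ref{loc}.
\end{proof}

\section{Critical mass. Proof of Theorem \ref{T4}}\label{S6}

In this section $\Omega=B_R(0)$, $D_2\equiv1$, $S_2(\xi)=\xi$ and $m=\frac{n-2}2$. Constants may depend on the data.

\subsection{Boundedness below the critical mass}
We use the inequality of Adams \cite[Theorem 2]{Ad} in the following case. If $0\ne g\in L^{n/2}(\Omega)$ and $Jg(x)=\int_\Omega|x-x'|^{2-n}g(x')\,dx'$, then
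\begin{align}\label{adams}
\int_\Omega\exp\Big(\frac n{\omega_n}\Big|\frac{Jg}{\|g\|_{L^{n/2}}}\Big|^{\frac n{n-2}}\Big)\le C(n)|\Omega|.
\end{align}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Let $G''=D_1/S_1$ with $G(1)=G'(1)=0$. By \cite[Lemma 4.1]{ZL}, the functional
\[
\mathcal F=\int_\Omega G(u_1)+\int_\Omega u_2\ln u_2-\int_\Omega\nabla v_1\cdot\nabla v_2
\]
is nonincreasing in time. Its last integral equals $\int_\Omega u_2v_2$. Since $M_2<M_c$, we can choose $b>1$ and $\kappa'<\kappa$ with $M_2b^m\le2\kappa'\omega_nn^{n-2}$. Our assumption on $D_1/S_1$ gives
\[
G(\xi)\ge\frac{4\kappa'}{n(n-2)}\xi^{n/2}-C.
\]

The function $v_2-\frac{Ju_1}{(n-2)\omega_n}-\frac{\mu_1|x|^2}{2n}$ is radial and harmonic, hence constant. The constant is nonpositive because $\int_\Omega v_2=0$. Young's inequality with exponents $\frac n{n-2}$ and $\frac n2$ therefore gives
\[
bv_2\le\frac n{\omega_n}\Big(\frac{Ju_1}{\|u_1\|_{L^{n/2}}}\Big)^{\frac n{n-2}}+\frac{2b^{n/2}}{(n-2)\omega_nn^{n-1}}\int_\Omega u_1^{n/2}+C.
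\]
By Jensen's inequality and \eqref{adams},
\begin{align*}
\int_\Omega u_2v_2&\le\frac1b\int_\Omega u_2\ln u_2+\frac{M_2}b\ln\int_\Omega e^{bv_2}+C\\
&\le\frac1b\int_\Omega u_2\ln u_2+\frac{2M_2b^m}{(n-2)\omega_nn^{n-1}}\int_\Omega u_1^{n/2}+C.
\end{align*}
Thus $\mathcal F\ge(1-\frac1b)\int_\Omega u_2\ln u_2-C$, and $\int_\Omega u_2\ln u_2$ is bounded in time. Consequently, for every $\varepsilon>0$ there is $B$ such that $u_2^\sharp(s,t)\le\varepsilon+Bs$ for all $s$ and $t$.

Condition \eqref{Hd} holds with $m_1=m$ and $m_2=0$. By \eqref{E1}, $X_2^{2/n}\le CX_1$, and hence $X_2^{1-2/n}\le CX_1^m$. Now \eqref{E2a} gives
\[
X_1^m\le C(1+B)+C\varepsilon^{2/n}X_1^m,
\]
with $C$ independent of $\varepsilon$. A small $\varepsilon$ bounds $X_1$, and then $X_2$.
\end{proof}

\subsection{Blow-up above the critical mass}
The subsolutions will be built from a stationary solution in $\mathbb R^n$. Let $N(\xi)=(m\xi/\kappa)^{1/m}$.

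\begin{lem}\label{entire}
There are radially decreasing functions $\varphi,z\in C^2(\mathbb R^n)$ with $\varphi>0$ such that
\[
-\Delta\varphi=e^z,\qquad-\Delta z=N(\varphi),\qquad\int_{\mathbb R^n}e^z=M_c.
\]
Moreover, $\varphi\to0$ and $-rz_r\to\frac{n^2}{n-2}$ as $r\to\infty$.
\end{lem}

\begin{proof}
Solve the radial equations with $\varphi(0)=\xi>0$ and $z(0)=0$, for as long as $\varphi>0$. The function $\psi=\varphi+\frac{r\varphi_r}{n-2}$ satisfies
\[
\psi\le\varphi,\qquad\psi_r=-\frac{re^z}{n-2},\qquad(r^{n-2}\varphi)_r=(n-2)r^{n-3}\psi.
\]
Let $\mathcal A$ be the set of $\xi$ for which $\psi$ becomes negative. It is open. It contains every $\xi$ for which $\varphi$ vanishes at a finite radius. It also contains all small $\xi$, because $z\ge-N(\xi)r^2/(2n)$.

Let $\mathcal B$ be the set of $\xi$ for which there are $c>0$ and $r_0\ge0$ with
\[
\psi(r_0)>c+\frac1{n-2}\int_{r_0}^\infty re^{-N(c)r^2/(2n)}\,dr.
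\]
This set is open and contains all large $\xi$. As long as $\varphi\ge c$, we have $z\le-N(c)r^2/(2n)$. So $\xi\in\mathcal B$ implies $\varphi\ge\psi>c$ for all $r$, and $\mathcal A\cap\mathcal B=\emptyset$. By connectedness, some $\xi>0$ lies in neither set. For this $\xi$ the solution is global and $\psi$ decreases to $0$. Hence $\varphi\to0$.

In the variable $\ln r$, the functions $Q=r^{n-2}\varphi$, $E=-r^{n-1}\varphi_r$, $P=r^ne^z$ and $H=-rz_r$ satisfy
\[
\dot Q=(n-2)Q-E>0,\qquad\dot E=P,\qquad\dot P=(n-H)P,\qquad\dot H=N(Q)-(n-2)H.
\]
All four vanish as $r\to0$. Differentiation then verifies the Pohozaev identity
\begin{align}\label{poh}
HE+P+\frac{n-2}nQN(Q)-nE-(n-2)HQ=0.
\end{align}
If $Q\to\infty$, then $H\to\infty$, so $P$ decays exponentially in $\ln r$ and $E$ is bounded. But $\varphi(r)=\int_r^\infty E\varrho^{1-n}\,d\varrho$ then shows that $Q$ is bounded. Hence $Q\to Q_\infty\in(0,\infty)$. It follows that
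\[
E\to(n-2)Q_\infty,\qquad H\to\frac{N(Q_\infty)}{n-2}.
\]
Also $P\to0$, since $P$ is integrable in $\ln r$ and $\dot P/P$ is bounded. Passing to the limit in \eqref{poh} gives $N(Q_\infty)=n^2$. Therefore $\int e^z=\omega_n(n-2)Q_\infty=2\kappa\omega_nn^{n-2}$.
\end{proof}

Regard $\fu=N(\varphi)$ and $\fw=e^z$ as functions of $s=(r/R)^n\in[0,\infty)$. Put
\[
\fu_y(s)=y^{2/n}\fu(ys),\qquad\fw_y(s)=y\fw(ys),\qquad\fU_y=\int_0^s\fu_y,\qquad\fW_y=\int_0^s\fw_y,
\]
and let $\mu_c=M_c/|\Omega|$. Then $\fW_y(s)=\fW_1(ys)$ increases to $\mu_c$ as $ys\to\infty$, and
\begin{align}\label{ss}
-a\kappa\fu_y^{m-1}\partial_s\fu_y=\fW_y,\qquad-a\,\partial_s\fw_y=\fw_y\fU_y.
\end{align}

Since $\frac{n^2}{n-2}>n$, there is $\eta\in(0,1-\frac2n)$ such that $\fw(s)\le C(1+s)^{-1-\eta}$. The formula $\frac\kappa m\fu_y^m=\int_s^\infty\fW_y/a$ shows that $\partial_y\fu_y\ge0$. It also shows that $\fu(s)=c_*s^{-2/n}(1+O(s^{-\eta}))$ at infinity, for some $c_*>0$. Hence
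\[
\Big|s\fu(s)-\Big(1-\frac2n\Big)\fU_1(s)\Big|\le Cs(1+s)^{-\frac2n-\eta}.
\]
After rescaling, these facts become
\begin{gather}
c\zeta^{-2/n}\le\fu_y\le C\zeta^{-2/n},\qquad\fw_y\le C\zeta^{-1}(y\zeta)^{-\eta},\qquad\fW_y\ge cs\zeta^{-1},\label{sz}\\
y\,\partial_y\fU_y\le Cs\zeta^{-2/n}(y\zeta)^{-\eta},\qquad y\,\partial_y\fW_y=s\fw_y.\label{sy}
\end{gather}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
We apply Lemma~\ref{crit}(a) with $\alpha_1=\frac2n$ and $\alpha_2=1$. Since $\sigma_2=0$, condition \eqref{a2} is then equivalent to $q_1>1-\frac n2$.

\emph{Step 1. Definition of the profile.} Choose $A>1$ such that $l_0:=A^{-5}\mu_2-\mu_c>0$. For large $c_1$, the function $h(\xi)=\frac{A\kappa}m\xi^m-\frac{c_1}\xi$ satisfies
\[
h'\ge D_1/S_1\qquad\text{on }[\mu_1/2,\infty).
\]
Since $|h''|\le Ch'/\xi$, there is $d\in(0,\mu_1/2]$ such that $h'(\xi-d')\le Ah'(\xi)$ for all $\xi\ge\mu_1$ and $0\le d'\le d$. For $\xi_1\ge1$, define $\Lambda\ge0$ by
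\[
h(\mu_1+\Lambda(\xi))=h(\mu_1)+\frac{A^2\kappa}m(\xi^m-\xi_1^m)^+.
\]
The function $\Lambda$ is nondecreasing and Lipschitz, and it vanishes on $[0,\xi_1]$. Also $\Lambda(\xi)/\xi\to A^{1/m}$ as $\xi\to\infty$, and $\Lambda(\xi)\le C\xi$ with $C$ independent of $\xi_1$. Put
\[
g_1=\Lambda(\fu_y),\qquad g_2=A^5(\fw_y-l_0)^+,\qquad\bar g_i=\int_0^1g_i\,ds,\qquad Z_i=\int_0^s(g_i-\bar g_i).
\]
Thus $f_i=\mu_i-\bar g_i+g_i$.

By \eqref{sz}, $g_1$ vanishes for $s\ge s_1:=(C/\xi_1)^{n/2}$, and $\bar g_1\le Cs_1^{1-2/n}$. Fix $\xi_1$ so large that
\[
s_1<1,\qquad\bar g_1\le d,\qquad2\mu_2s_1\le(A^5-A^4)\mu_c.
\]
For large $y$, the function $g_2$ is positive exactly on an interval $[0,s_y)$. By \eqref{sz},
\[
1/y<s_y\le Cy^{-\eta'},\qquad\text{where }\eta'=\frac\eta{1+\eta}.
\]
Each $g_i$ has at most one corner in $s$, so $Z_i$ has the regularity required of a profile. From now on $y$ is large.

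\emph{Step 2. Lower bounds.} Since $\bar g_2\le A^5\mu_c=\mu_2-A^5l_0$, we have
\[
f_2\ge A^5\max\{\fw_y,l_0\},\qquad Z_2\ge A^5\fW_y-\mu_2s.
\]
For $s\le s_1$, concavity gives $\fW_y(s)/s\ge\fW_y(s_1)/s_1\ge\mu_c/(2s_1)$. Hence
\begin{align}\label{Z2}
Z_2\ge A^4\fW_y\qquad\text{on }(0,s_1].
\end{align}
Next, $f_1\ge\frac{\mu_1}2+\Lambda(\fu_y)\ge c(1+\fu_y)$. Fix $1<A'<A''<A^{1/m}$. Then $Z_1\ge A''\fU_y-Cs$, while $\fU_y\ge s\fu_y\ge cs\zeta^{-2/n}$. So there is $s_*\in(0,s_1)$, independent of $y$, such that
\begin{align}\label{Z1}
Z_1\ge A'\fU_y\qquad\text{on }(0,s_*].
\end{align}
By concavity, $Z_1\ge c$ on $[s_*,s_1]$. Together with \eqref{sz}, these bounds prove \eqref{P1}.

\emph{Step 3. Dependence on $y$.} Since $0\le\partial_yg_1\le C\partial_y\fu_y$, we have $\partial_yZ_1\le C\partial_y\fU_y$. So \eqref{P2} for $i=1$ follows from \eqref{sy} and $f_1\ge c\zeta^{-2/n}$.

For $i=2$, let $\hat s=\min\{s,s_y\}$. By \eqref{sy},
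\[
y\,\partial_y\int_0^sg_2=A^5\hat s\,\fw_y(\hat s)\ge0.
\]
In particular $\partial_y\bar g_2\ge0$, and so $y\partial_yZ_2\le A^5\hat s\,\fw_y(\hat s)\le sf_2$. For $s\le s_y$, we have $\hat s\,\fw_y(\hat s)\le Cs\zeta^{-1}(y\zeta)^{-\eta}$ by \eqref{sz}. For $s>s_y$, we have $\zeta=s$ and $\hat s\,\fw_y(\hat s)=l_0s_y\le C(y\zeta)^{-\eta'}$. Thus \eqref{P2} holds with exponent $\eta'$, and $Z$ is a profile.

\emph{Step 4. The stationary inequalities.} The left side of \eqref{stat} vanishes wherever $g_i=0$. Where $g_1>0$, the choice of $h$ and $d$, together with \eqref{ss} and \eqref{Z2}, gives
\[
-a\frac{D_1(f_1)}{S_1(f_1)}\partial_sf_1\le-aAh'(\mu_1+g_1)\partial_sg_1=-aA^3\kappa\fu_y^{m-1}\partial_s\fu_y=A^3\fW_y\le\frac{Z_2}A.
\]
Where $g_2>0$, we have $s<s_y<s_*$. Then \eqref{ss} and \eqref{Z1} give
\[
-a\,\partial_sf_2=A^5\fw_y\fU_y\le f_2\fU_y\le\frac{f_2Z_1}{A'}.
\]
This proves \eqref{stat}, and Lemma~\ref{crit}(a) completes the proof.
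\end{proof}

\end{document}
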